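\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmn}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cf}{\textit{cf.\ }}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Ql}{\overline{\mathbb{Q}}_{\ell}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
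\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\kac}{k^{\mathrm{ac}}}
\newcommand{\Hc}{H_{\mathrm{c}}}

\begin{document}

\title{Kloosterman coordinates on the Lubin--Tate perfectoid space and
simple supercuspidal representations: wild case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Imai--Tsushima which realizes
the local Langlands and Jacquet--Langlands correspondences for wild
simple supercuspidal representations in reductions of affinoids in the
Lubin--Tate perfectoid space. We write the equation of this space, up to
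a negligible error, in a form which is symmetric in $n$ variables. The
reduction, the stabilizer and its action are read off from this form.
Neither CM points nor algebraic cycles are needed.
\end{abstract}

\section*{Introduction}
Fix a non-archimedean local field $K$ whose residue field $k$ has
$q=p^f$ elements, and a prime $\ell \neq p$. Let $W_K$ be the Weil group,
and $D$ the central division $K$-algebra of invariant $1/n$. By the
global methods of \cite{Boy} and \cite{HT}, the cohomology of the
Lubin--Tate tower contains the local Langlands correspondence (LLC) and
the local Jacquet--Langlands correspondence (LJLC) for supercuspidal
representations of $\GL_n(K)$. One may ask which part of the tower
accounts for a given representation.

Yoshida answers this in depth zero in \cite{Yo}. At infinite level,
Boyarchenko--Weinstein treat parameters induced from the unramified
extension in \cite{BW}. Totally tamely ramified extensions are treated by
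Imai--Tsushima in \cite{ITtame} and by Tokimoto in \cite{To}, and
partially ramified ones by Onishi in \cite{On}. In \cite{ITwild},
Imai--Tsushima settle the case of simple supercuspidal representations,
namely those of exponential Swan conductor one, when $p$ divides $n$.
The purpose of this paper is to simplify the proof of their result.

We assume that $n=p^e n'$ with $e \geq 1$ and $p \nmid n'$, and set
$m=\gcd(e,f)$ and $G=\GL_n(K) \times D^{\times} \times W_K$. Character
twists of simple supercuspidal representations are called essentially
simple supercuspidal.

\begin{thmn}[Imai--Tsushima]
To each $r \in \mu_{q-1}(K)$ one can attach an affinoid $\cX_r$ of the
Lubin--Tate perfectoid space and a formal model $\fX_r$ of $\cX_r$ with
the following properties.
\begin{itemize}
\item The special fiber $\overline{\fX}_r$ is the perfection of the
smooth hypersurface
\[
 V \colon \ z^{p^m}-z=y^{p^e+1}-\frac{1}{n'}
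 \sum_{1 \leq i \leq j \leq n-2} y_i y_j
 \quad \text{in } \bA^n_{\kac}.
\]
\item The action of the stabilizer $H_r \subset G$ of $\cX_r$ extends to
$\fX_r$.
\item The LLC and the LJLC for essentially simple supercuspidal
representations are realized in the representations
$\cInd_{H_r}^G \Hc^{n-1}(\overline{\fX}_r,\Ql)$.
\end{itemize}
\end{thmn}

The three claims are Theorem \ref{thm:red}, Proposition \ref{prop:stab}
and Theorem \ref{thm:real}. Apart from standard facts, we quote two
results: Weinstein's equation for the Lubin--Tate perfectoid space
(Theorem \ref{thm:W}), and the explicit form of the two correspondences
(Theorem \ref{thm:exp}). Both are inputs to \cite{ITwild} as well. We use
nothing that is proved in \cite{ITwild}, and nothing about the cohomology
of the tower. Mieda shows in \cite{Mi} that the second input can be
traded for \cite{Boy} and \cite{HT}, but he relies on \cite{ITwild} for
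the geometry, which is the part simplified here.

Our starting point is that an open piece of the tilted Lubin--Tate space
is approximated by
\[
 x_1+\cdots+x_n=\eta Z^q, \qquad x_1 \cdots x_n=1+\eta Z,
\]
where $\eta$ is a constant. This is close to the Artin--Schreier covering
attached to a Kloosterman sum, and it is invariant under the symmetric
group $\fS_n$. We use it in three ways.
\begin{itemize}
\item In \cite{ITwild}, the affinoid is built around a perturbed CM
point, and its stabilizer is found by moving CM points. We define it by
symmetric inequalities, without a base point, and find the stabilizer by
substituting into these inequalities.
\item The pair of prime elements of $\GL_n(K)$ and $D^{\times}$ acts as
an $n$-cycle. For $p=2$, its effect on cohomology is obtained in
\cite{ITwild} from a case of the Tate conjecture and a computation in
Chow groups. Here all of $\fS_n$ acts on the reduction, although not on
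the affinoid. The quotient by a transposition is an affine space, and
this gives the answer for every $p$.
\item The Weil group essentially fixes the $x_i$ and $Z$. Hence it acts
only through the constants in a change of variables.
\end{itemize}

Several ingredients are taken over from Imai--Tsushima: the leading terms
of the determinant, the constants $\alpha,\beta,\gamma$, the center and
radii of the affinoid, and the shape of the coordinate $z$. The argument
with $\fS_n$ is modelled on Deligne's study of Kloosterman sums in
\cite[Sommes trig., \S 7]{De}. A link between these sums and simple
supercuspidal representations is well known (\cf \cite{HNY}).

Section \ref{sec:LT} recalls the Lubin--Tate perfectoid space. The
affinoid and its reduction are the subject of Section \ref{sec:red}, and
the group action is that of Section \ref{sec:act}. Section \ref{sec:AS}
contains two lemmas on the cohomology of $V$. We state the explicit
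correspondences in Section \ref{sec:exp}, and finish the proof in Section
\ref{sec:real}.

\subsection*{Notation}
We put $P=p^e$, $k_0=\bF_{p^m}$ and $n_1=\gcd(n,p^m-1)$. Roots of unity
of order prime to $p$ are identified with their residues, so that
$k^{\times}=\mu_{q-1}(K)$. We fix a uniformizer $\varpi_0$ of $K$ and
$r \in k^{\times}$, and put $\varpi=r\varpi_0$. Let $v$ be the normalized
valuation of $K$, and $U_K^1=1+\varpi\cO_K$. Artin maps send uniformizers
to geometric Frobenius elements, and $n_{\sigma}=v(\Art_K^{-1}(\sigma))$.
We identify $\Ql$ with $\mathbb{C}$, and put
$\psi_0(x)=\exp(2\pi\sqrt{-1}\,x/p)$ for $x \in \bF_p$.

Let $\bfC$ be the completion of an algebraic closure $K^{\mathrm{ac}}$,
and $\bfC^{\flat} \supset \kac$ its tilt (\cite{Sch}), which is $\bfC$
itself in equal characteristic. Let $\fm$ be the maximal ideal of
$\cO_{\bfC^{\flat}}$. A bar denotes a residue class. For constants or
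functions, $a=O(b)$ and $a=o(b)$ mean $|a| \leq |b|$ and $|a|<|b|$ at all
points of rank one, and $a \sim b$ means $a-b=o(b)$. On an affinoid, a
function is $o(1)$ if and only if it lies in $\fm\cO^+$. The map
$\sharp \colon \bfC^{\flat} \to \bfC$ is surjective, multiplicative and
$W_K$-equivariant, preserves absolute values, and satisfies
\begin{equation}\label{sharp}
 \Bigl| \bigl( \textstyle\sum_i a_i \bigr)^{\sharp}
 -\sum_i a_i^{\sharp} \Bigr| \leq |\varpi| \max_i |a_i| .
\end{equation}

\section{Lubin--Tate perfectoid space}\label{sec:LT}
We put $\varpi'=(-1)^{n-1}\varpi$. Let $\cG_0$ and $\wedge\cG_0$ be the
reductions of the formal $\cO_K$-modules with logarithms
$\sum_{i \geq 0} X^{q^{in}}/\varpi^i$ and
$\sum_{i \geq 0} X^{q^i}/\varpi'^i$. Their group laws are additive modulo
degree $q^n$ and degree $q$ respectively. We have $[\varpi](X)=X^{q^n}$
on $\cG_0$ and $[\varpi'](X)=X^q$ on $\wedge\cG_0$. The ring $\cO_D$ of
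endomorphisms of $\cG_0$ over $\kac$ is generated by
$\bF_{q^n}^{\times}$, acting by scalars, and
$\varphi_D \colon X \mapsto X^q$.

Take a generator $(t_j)_{j \geq 1}$ of the $\varpi'$-adic Tate module of
the above lift of $\wedge\cG_0$. Modulo $\varpi$, it defines
$t \in \cO_{\bfC^{\flat}}$ with
$(t^{q^i})^{\sharp}=\lim_j t_j^{q^{i+j-1}}$ and $|t|^{q-1}=|\varpi|$.
The logarithm kills each $t_j$, so in the limit
$\sum_{i \in \bZ} (t^{q^i})^{\sharp}/\varpi'^i=0$. The $i$-th term has
absolute value $|t|\,|\varpi|^{c(i)}$, where $c(i)=(q^i-1)/(q-1)-i$. Note
that
\begin{equation}\label{cost}
 c(0)=c(1)=0, \quad c(-1)=1-\tfrac{1}{q}, \quad
 c(i) \geq 1 \ \ (i \geq 2), \quad c(i)>1 \ \ (i \leq -2).
\end{equation}
Since $(-1)^n \equiv (-1)^{n'} \bmod p$, we obtain
\begin{equation}\label{tpi}
 (t^{q-1})^{\sharp}=(-1)^{n'}\varpi
 \bigl( 1+\varpi' (t^{1/q-1})^{\sharp}+O(\varpi) \bigr).
\end{equation}

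Let $\cD$ be the perfectoid open unit polydisc over $\bfC^{\flat}$ with
coordinates $X_1,\dots,X_n$. We define $X_i$ for all $i \in \bZ$ by
$X_{i-n}=X_i^{q^n}$. Then $Y_i=X_i^{q^{i-1}}$ depends only on
$i \in \bZ/n\bZ$. Using the addition of $\wedge\cG_0$, we put
\[
 \delta=\sum_{(j_i)} [\sgn (j_i)]
 \bigl( Y_1^{q^{j_1}} \cdots Y_n^{q^{j_n}} \bigr).
\]
Here $(j_i) \in \bZ^n$ runs over the tuples with sum zero for which
$i \mapsto i+j_i$ permutes $\bZ/n\bZ$, and $\sgn(j_i)$ is the sign of
this permutation.

We define $\nu \colon G \to K^{\times}$ by
$\nu(g,d,\sigma)=\det(g)^{-1}\Nrd(d)\Art_K^{-1}(\sigma)$, and put
$G^0=\nu^{-1}(\cO_K^{\times})$ and
$\tilde{\sigma}=(1,\varphi_D^{-n_{\sigma}},\sigma) \in G^0$. The group
$G^0$ acts on $\cD$ from the right as follows. For $g=(g_{ij})$,
\[
 (g,d,1)^* X_i=[d^{-1}] \Bigl( \sum_{j=1}^n [g_{ji}](X_j) \Bigr),
\]
where the sum is taken in $\cG_0$. The map $\tilde{\sigma}^*$ fixes the
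$X_i$ and acts on $\bfC^{\flat}$ by $\sigma$.

\begin{thm}[{\cite[(2.8), Lemma 2.32]{We}, \cite[2.10, 2.11]{BW}}]
\label{thm:W}
The Lubin--Tate perfectoid space over $\bfC$ is the untilt of the closed
subspace $\cM=\{\delta=t\}$ of $\cD$. The group action on the Lubin--Tate
tower is induced by the above one, and
$\cM h=\{\delta=[\nu(h)^{-1}](t)\}$ for $h \in G^0$. The stabilizer of
$\cM$ in $G$ is $\ker\nu$.
\end{thm}

The conventions are those of \cite[\S 1]{ITtame}. The coordinates depend
on $\varpi$, but the space with its group action does not. We work on the
tilted side, and use the same letter for a space and its untilt.

\section{Good reduction of affinoids}\label{sec:red}
\subsection{Symmetric form of the equation}
We take $\xi \in \bfC^{\flat}$ with $\xi^n=t$. By \eqref{tpi}, there is
$\varphi_E \in K^{\mathrm{ac}}$ such that $\varphi_E^{n'}=\varpi$ and
$\varphi_E \sim -(\xi^{P(q-1)})^{\sharp}$. We put $E=K(\varphi_E)$ and
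\[
 \varepsilon_0=\begin{cases} (n'+1)/2 & \text{if } P=2,\\
 0 & \text{otherwise,} \end{cases} \qquad
 \varepsilon_1=\begin{cases} 1 & \text{if } P=q=2,\\
 0 & \text{otherwise.} \end{cases}
\]
We choose $\alpha,\beta,\gamma \in \bfC^{\flat}$ such that, with
$\alpha_0=\alpha^{\sharp}$ and $\beta_0=\beta^{\sharp}$,
\begin{equation}\label{abg}
 \alpha_0^{P+1}=-\varphi_E, \qquad
 \beta_0^{P^2}+\beta_0=-\alpha_0^{-1}, \qquad
 \gamma^{p^m}-\gamma=\beta^{P+1}+\varepsilon_0 .
\end{equation}
We put $\eta=\alpha^{(P+1)/P}$ and $\eta^{1/2}=\alpha^{(P+1)/(2P)}$. Then
$\eta \sim \xi^{q-1}$ and
\[
 |\eta|^n=|\varpi|, \qquad |\beta|^{P+1}=|\eta|^{-1/P}, \qquad
 |\alpha\beta|=|\eta|^{1-1/P}, \qquad |\beta^P/\alpha|=|\eta|^{-1}.
\]
By \eqref{sharp} and $n \geq 2$, we have
\begin{equation}\label{beta}
 \beta^{P^2}+\beta+\alpha^{-1}=O(\eta^n/\alpha), \qquad
 \eta^n/\alpha=o(\beta^{-P}).
\end{equation}

Let $\cU \subset \cD$ be the open polydisc on which $Y_i \sim \xi$ for
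all $i$. On $\cU$, we put
\[
 x_i=\biggl( \frac{Y_i^q}{\eta Y_{i+1}} \biggr)^{q-1}
 \quad (1 \leq i \leq n).
\]
The matrix of exponents is a permutation matrix modulo $p$, so it lies in
$\GL_n(\bZ_p)$. Hence $x_1,\dots,x_n$ are coordinates, which identify
$\cU$ with the polydisc $x_i \sim 1$. We define functions $Z$ and $\Phi$,
symmetric in the $x_i$, by
\begin{equation}\label{Kl}
 x_1+\cdots+x_n=\eta Z^q, \qquad x_1 \cdots x_n=1+\eta(Z+\Phi).
\end{equation}

\begin{lem}\label{lem:eq}
On $\cU$ we have $\delta \sim t$, and $\delta-t$ is a unit times a
function $\Psi$ of the form $\Phi+\varepsilon_1+o(1)$.
\end{lem}
\begin{proof}
Put $Y=Y_1 \cdots Y_n \sim t$. The term of $\delta$ indexed by $(j_i)$
has absolute value $|Y|\,|\eta|^{\sum_i c(j_i)}$. Replacing the formal
sum by the usual one changes $\delta/Y$ by $O(t^{q-1})=o(\eta)$. A
non-zero tuple has a negative entry, so by \eqref{cost} its contribution
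to $\delta/Y$ is $o(\eta)$ unless all $|j_i| \leq 1$. In that case the
$n$-periodic permutation $i \mapsto i+j_i$ of $\bZ$ consists of disjoint
transpositions $(i,i+1)$, each of which contributes the factor
$-(\eta^{q-1}x_i)^{1/q}$. Single transpositions give $-\eta Z$ in total.
Products of several give $o(\eta)$, except for the $n(n-3)/2$ products of
two when $q=2<n$, each of which is $\sim \eta$. On the other hand,
\eqref{sharp} and \eqref{tpi} show that $t^{q-1}/\eta^n-1$ is $o(\eta)$,
except when $q=n=2$, where it is $\sim \eta$. So the number of
exceptional terms is congruent to $\varepsilon_1$ modulo $p$.

Since $p \mid n$, we have $\sum_i x_i=o(1)$, and thus
$(\eta Z)^2=o(\eta)$. It follows that $\delta \sim t$ and
\[
 F:=(t^{q-1}/\eta^n)^{q-1}(Y/\delta)^{(q-1)^2}
 =1+\eta \bigl( Z+\varepsilon_1+o(1) \bigr).
\]
We have $(\delta/t)^{(q-1)^2}=x_1 \cdots x_n/F$, and $(q-1)^2$ is prime
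to $p$. Hence we can take $\Psi=(x_1 \cdots x_n-F)/\eta$.
\end{proof}

\subsection{Affinoids and their formal models}
We define $\cB \subset \cU$ by the symmetric conditions
\begin{equation}\label{defB}
 |x_i-x_j| \leq |\eta|^{1/2}, \qquad
 |x_i^P-1-\alpha\beta| \leq |\alpha|, \qquad |\Phi| \leq 1
\end{equation}
for $1 \leq i,j \leq n$, and put $\cX_r=\cM \cap \cB$.

Let $x_0 \sim 1$ be the $(n-1)$-st root of $x_1 \cdots x_{n-1}$. Using
the additive polynomials $A(T)=\sum_{0 \leq i<f/m} T^{p^{im}}$ and
$B(T)=\sum_{0 \leq i<e/m} T^{p^{im}}$, we define
$y,y_1,\dots,y_{n-1}$ and $z$ by
\begin{equation}\label{coord}
 x_0^P=1+\alpha(\beta+y^P), \quad x_i=x_0(1+\eta^{1/2}y_i), \quad
 z=B(\beta y)-\frac{A(Z)}{n'}+\gamma .
\end{equation}
We put $Q=\sum_{1 \leq i \leq j \leq n-2} y_i y_j$.

\begin{prop}\label{prop:B}
The space $\cB$ is a closed perfectoid unit polydisc, and
$\cO^+(\cB)/\fm$ is the perfection of the polynomial ring
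$\kac[z,y,y_1,\dots,y_{n-2}]$. On $\cB$, we have
\[
 \Psi=-n'(z^{p^m}-z-y^{P+1})-Q+o(1).
\]
\end{prop}
\begin{proof}
The first two conditions of \eqref{defB} for $i,j<n$ are equivalent to
$|y|,|y_1|,\dots,|y_{n-2}| \leq 1$. On this locus, we expand the
Kloosterman function
\[
 \kappa=\eta^{-1}\bigl( x_1+\cdots+x_{n-1}+(x_1 \cdots x_{n-1})^{-1}\bigr).
\]
The relation $\prod_{i<n}(1+\eta^{1/2}y_i)=1$ gives
\begin{equation}\label{sumy}
 \eta^{-1/2}\sum_{i<n} y_i=-\sum_{i<j<n} y_i y_j+o(1)=Q+o(1).
\end{equation}
Hence $\kappa=Q+\eta^{-1}x_0((1+u)^{-n'}-1)+o(1)$, where
$u=\alpha(\beta+y^P) \sim \alpha\beta$. We have $u^2=o(\eta)$ if $P>2$,
and $u^2 \sim \eta$ if $P=2$. Therefore
$(1+u)^{-n'}-1=-n'u+\varepsilon_0\eta+o(\eta)$. By \eqref{beta},
\[
 \eta^{-1}x_0 u=(\alpha^{-1/P}+\beta^{1/P}+y)(\beta+y^P)
 =(y-\beta^P)(\beta+y^P)+o(1).
\]
Thus
$\kappa=Q-n'(y^{P+1}+\beta y-(\beta y)^P-\beta^{P+1}-\varepsilon_0)+o(1)$.
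By \eqref{coord} and \eqref{Kl} respectively, we obtain
\begin{align}
 Z^q-Z-\kappa &= -n'(z^{p^m}-z-y^{P+1})-Q+o(1), \label{AS1}\\
 Z^q-x_0^{1-n}Z-\kappa &= x_0^{1-n}\Phi. \label{AS2}
\end{align}

Assume that $|z| \leq 1$ or $|\Phi| \leq 1$. Then
$Z^q \sim \kappa \sim n'\beta^{P+1}$. The left hand sides of \eqref{AS1}
and \eqref{AS2} differ by $(x_0^{1-n}-1)Z$. Its $P$-th power is
$\sim \alpha\beta Z^P$, of absolute value $|\eta|^{1-1/P-1/q}$. This is
$o(1)$ unless $P=q=2$, in which case it is $\sim \alpha\beta^4 \sim 1$.
So the difference is $\varepsilon_1+o(1)$. Hence the conditions
$|z| \leq 1$ and $|\Phi| \leq 1$ are equivalent, and they imply the
formula for $\Psi$. They also imply
\begin{equation}\label{xn}
 x_n/x_0=x_0^{-n}(1+\eta(Z+\Phi))=1-n'\alpha\beta+o(\eta^{1/2}),
\end{equation}
which gives the conditions on $x_n$ in \eqref{defB}. Thus $\cB$ is
defined in $\cU$ by
\begin{equation}\label{box}
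 |z|,\ |y|,\ |y_1|,\dots,|y_{n-2}| \leq 1 .
\end{equation}

The functions $Z,y,y_1,\dots,y_{n-2}$ identify $\cU$ with the locus in
the perfectoid affine space where $\eta Z^q$, $\alpha y^P$ and the
$\eta^{1/2}y_i$ are $o(1)$. This locus contains the one defined by
\eqref{box}. The polynomials $A$ and $B$ are coprime in the polynomial
ring over $\bF_p$ generated by the $p^m$-th power map, because
$\gcd(f/m,e/m)=1$. Write $AA'+BB'=1$ in this ring, and put
\[
 W=A'(\beta y)+B'(Z/n')-W_0, \quad \text{where } W_0 \in \bfC^{\flat},
 \ A(W_0)=B'(\gamma).
\]
Then $(Z,y) \mapsto (z,W)$ is an automorphism of the plane, and
$\beta y=A(W)+B'(z)$. Put $w=W^{q/p^m}/\beta$, and recall that
$|\beta|>1$. If $|z| \leq 1$, then $|y| \leq 1$ is equivalent to
$|w| \leq 1$, and implies $y=w+o(1)$. Therefore $\cB$ is the closed unit
polydisc with coordinates $z,w,y_1,\dots,y_{n-2}$, and $\bar{w}=\bar{y}$.
\end{proof}

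\begin{thm}\label{thm:red}
The space $\cX_r$ is an affinoid. It has a flat formal model $\fX_r$ over
$\cO_{\bfC}$ whose special fiber is the perfection of $V$. Every element
of $\ker\nu$ preserving $\cB$ acts on $\fX_r$, compatibly with its action
on $\cO^+(\cB)/\fm$.
\end{thm}
\begin{proof}
Let $S$ be the $\eta$-adic completion of
$\cO^+(\cB)/(\Psi^{1/p^j})_{j \geq 0}$. It is perfect. It is torsion-free,
since the Gauss norm is multiplicative and $\Psi$ has norm one. By Lemma
\ref{lem:eq}, the generic fiber of $\Spf S$ is $\cM \cap \cB$. By
Proposition \ref{prop:B}, $S/\fm S$ is the perfection of $\cO(V)$. Let
$S^{\sharp}$ be the untilt of $S$, so that $S^{\sharp}/\varpi=S/\eta^n$,
and put $\fX_r=\Spf S^{\sharp}$. The last claim holds because $S$ is the
image of $\cO^+(\cB)$ in $\cO(\cM \cap \cB)$.
\end{proof}

From now on we do not distinguish $V$ from its perfection, which has the
same cohomology.

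\section{Group action on the reductions}\label{sec:act}
\paragraph{Action of $\GL_n$ and $D^{\times}$}
The group $\fS_n$ acts on $\cB$ by permuting $x_1,\dots,x_n$. It fixes
$\bar{\Psi}=\bar{\Phi}+\varepsilon_1$, and hence acts on $V$. We put
\[
 \varphi_M=\begin{pmatrix} 0 & I_{n-1} \\ \varpi & 0 \end{pmatrix},
 \qquad \bfg=(\varphi_M,\varphi_D,1).
\]
Then $\bfg^* X_i=X_{i-1}^{1/q}$, that is, $\bfg^* Y_i=Y_{i-1}$. So $\bfg$
preserves $\cB$ and acts as an $n$-cycle in $\fS_n$.

Let $\fI \subset M_n(\cO_K)$ be the order of matrices which are upper
triangular modulo $\varpi$. We put $U_{\fI}^1=1+\varphi_M\fI$ and
$U_D^1=1+\varphi_D\cO_D$.

\begin{lem}\label{lem:unip}
An element $(g,d) \in U_{\fI}^1 \times U_D^1$ preserves $\cB$. On $V$, it
fixes $y$ and the $y_i$, and sends $z$ to $z-\Tr_{k/k_0}(c)/n'$, where
$c \in k$ is the residue of
$\tr(\varphi_M^{-1}(g-1))-\Trd(\varphi_D^{-1}(d-1))$.
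\end{lem}
\begin{proof}
Write $d \equiv 1+d_1\varphi_D \bmod \varphi_D^2$ with
$d_1 \in \bF_{q^n}$. Put $c_i=\bar{g}_{i-1,i}-d_1^{q^{i-1}}$, where
$g_{0,1}=g_{n,1}/\varpi$. Then $\sum_{i=1}^n c_i=c$. Since
$X_i \sim \xi^{q^{1-i}}$ on $\cU$, the element $(g,d)$ sends $X_i$ to
$X_i+\bar{g}_{i-1,i}X_{i-1}-d_1X_i^q+o(X_{i-1})$. So it multiplies $Y_i$
by $1+c_i\eta+o(\eta)$, and adds $c_{i+1}\eta+o(\eta)$ to $x_i$. By
\eqref{Kl}, it adds $c+o(1)$ to $Z$, and preserves \eqref{defB}. It
changes $y_i$ by $O(\eta^{1/2})$, and $\beta y$ by
$O(\beta\eta\alpha^{-1/P})=O(\eta^{1-1/P})$. The claim follows from
\eqref{coord}.
\end{proof}

\paragraph{Action of the Weil group}
For $\sigma \in W_K$, let $a \in \kac$ be the root of unity
$\sigma(\alpha_0)/\alpha_0$, and put
\[
 \zeta_{\sigma}=\sigma(\varphi_E)/\varphi_E=a^{P+1}, \qquad
 b=a\sigma(\beta)-\beta .
\]
By \eqref{sharp}, we have $\sigma(\alpha)=a\alpha(1+O(\eta^n))$, and
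hence $\sigma(\eta)=\zeta_{\sigma}^{1/P}\eta(1+O(\eta^{n'}))$. If
$\zeta_{\sigma}^{P-1}=1$, that is, $a^{P^2}=a$, then \eqref{beta} gives
\begin{equation}\label{b}
 b^{P^2}+b=o(\beta^{-P}),
\end{equation}
so that $b=O(1)$. Conversely, if $b=O(1)$, then
$a\sigma(\beta) \sim \beta$, and $\beta^{P^2} \sim -\alpha^{-1}$ forces
$a^{P^2}=a$.

\begin{lem}\label{lem:diag}
Let $h=(\diag(g_1,\dots,g_n),d_0,1)\tilde{\sigma}$ with
$g_i \in k^{\times}$ and $d_0 \in \bF_{q^n}^{\times}$. If
\begin{equation}\label{cond}
 g_i d_0^{-q^{i-1}} \sim \sigma(\xi)/\xi \ \text{ for all } i,
 \qquad \text{and} \qquad \zeta_{\sigma} \in k_0,
\end{equation}
then $h$ preserves $\cB$, we have $g_i/g_{i+1}=\zeta_{\sigma}$ for
$i \in \bZ/n\bZ$, and
\begin{equation}\label{hx}
 h^* x_i=x_i(1+O(\eta^{n'})), \qquad h^*(\eta Z)=\eta Z .
\end{equation}
Otherwise $\cB h \cap \cB$ is empty.
\end{lem}
\begin{proof}
We have $h^* Y_i=g_i d_0^{-q^{i-1}}Y_i$. So $h$ preserves $\cU$ if the
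first condition holds, and $\cU h \cap \cU$ is empty if not. Assume that
it holds. Then $g_i/g_{i+1}=d_0^{1-q} \sim \sigma(\eta)/\eta$. Thus
$\zeta_{\sigma}=(g_i/g_{i+1})^P$ lies in $k$, and $h^*$ fixes
$\eta^{q-1}x_i=(Y_i^q/Y_{i+1})^{q-1}$. This proves \eqref{hx}. Hence
$h^*$ turns \eqref{defB} into the same conditions with $\alpha\beta$
replaced by $\sigma(\alpha\beta)=\alpha(\beta+b+o(1))$. These define
$\cB$ if $b=O(1)$, and a set disjoint from $\cB$ if not. Finally,
$b=O(1)$ means $\zeta_{\sigma} \in \bF_P \cap k=k_0$.
\end{proof}

Let $\sigma \in W_E$. We define $u_{\sigma} \in k^{\times}$ by
$\Art_E^{-1}(\sigma) \sim u_{\sigma}^P\varphi_E^{n_{\sigma}}$. Since
$(\xi^P)^{\sharp}$ is $\sim$ a $(q-1)$-st root of $-\varphi_E$,
Lubin--Tate theory for $E$ gives $\sigma(\xi)/\xi \sim u_{\sigma}$. By
Lemma \ref{lem:diag}, the element
$\bfg_{\sigma}=(u_{\sigma},1,1)\tilde{\sigma}$ preserves $\cB$. Note that
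$a^{(P+1)/2}=\pm 1$; for $p=2$ it is understood to be $1$.

\begin{prop}\label{prop:Weil}
Put $c=\sigma(\gamma)-\gamma+B(b^P(\beta+b))$. Then $c=O(1)$, and
$\bfg_{\sigma}^*$ is the $\sigma$-semilinear automorphism of $\cO(V)$
given by
\[
 z \mapsto z+B(\bar{b}y)+\bar{c}, \qquad y \mapsto a(y+\bar{b}^P),
 \qquad y_i \mapsto a^{(P+1)/2}y_i .
\]
\end{prop}
\begin{proof}
We apply $\bfg_{\sigma}^*$ to the three equations in \eqref{coord}, and
use \eqref{hx}. The second one gives the formula for $y_i$. The first one
gives $b+a(\bfg_{\sigma}^* y)^P=y^P+O(\eta^n/\alpha)$. By \eqref{beta},
\eqref{b} and $a^{-1}=a^P$, this means
$\bfg_{\sigma}^* y=a(y+b^P)+o(\beta^{-1})$. Hence
$\bfg_{\sigma}^*(\beta y)=(\beta+b)(y+b^P)+o(1)$. Since
$\bfg_{\sigma}^* Z=Z+o(1)$, the third one gives
$\bfg_{\sigma}^* z=z+B(by)+c+o(1)$. In particular $c=O(1)$.
\end{proof}

\paragraph{Stabilizer}
We put $J_M=\varphi_M^{\bZ}k^{\times}U_{\fI}^1$ and
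$J_D=\varphi_D^{\bZ}k^{\times}U_D^1$. We write $\lambda$ for each of the
homomorphisms from $J_M$, $J_D$ and $W_E$ to $\bZ \times k^{\times}$
given by
\[
 \varphi_M^l u U_{\fI}^1 \mapsto (l,u), \qquad
 \varphi_D^l u U_D^1 \mapsto (l,u), \qquad
 \sigma \mapsto (n_{\sigma},u_{\sigma}).
\]
Further, we put $H=\{ g \in U_{\fI}^1 \mid \det g=1 \}$ and
\[
 N=\{ (g,d,\sigma) \in J_M \times J_D \times W_E \mid
 \lambda(g)=\lambda(d)\lambda(\sigma) \}, \qquad H_r'=N \cap \ker\nu .
\]
The group $N$ is generated by $\bfg$, $U_{\fI}^1 \times U_D^1$, the
$\bfg_{\sigma}$, and the elements $(u,u,1)$ for $u \in k^{\times}$, which
act trivially. So $N$ acts on $\cB$ and on $V$.

\begin{prop}\label{prop:stab}
The stabilizer $H_r$ of $\cX_r$ preserves $\cB$, and hence acts on
$\fX_r$. The map $(g,d,\sigma) \mapsto \zeta_{\sigma}$ and the projection
induce isomorphisms
\[
 H_r/H_r' \simeq \mu_{n_1}(k_0), \qquad H_r'/H \simeq J_D \times W_E .
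\]
\end{prop}
\begin{proof}
Let $h \in G^0$ be such that $\cB h$ meets $\cB$. Write
$h=\bfg^l(g,d,1)\tilde{\sigma}$ with $d \in \cO_D^{\times}$. The locus
where all $|Y_i|=|\xi|$ is preserved by $\bfg$, $d$ and $\tilde{\sigma}$.
So $g$ maps some point of this locus into it. At that point, $|X_j|$ is
strictly increasing in $j \in \bZ$, and the non-zero terms of $g^* X_i$
have the distinct absolute values $|X_{j-nv(g_{ji})}|$. Hence
$\max_j (j-nv(g_{ji}))=i$ for each $i$, which says that
$g \in \fI^{\times}$.

Thus $h$ is the product of an element of
$\bfg^{\bZ}(U_{\fI}^1 \times U_D^1)$ and an element as in Lemma
\ref{lem:diag}. The latter must satisfy \eqref{cond}, so $\cB h=\cB$.
Since $\cX_r$ is non-empty, we get $H_r=\tilde{N} \cap \ker\nu$, where
$\tilde{N}$ is the stabilizer of $\cB$ in $G^0$.

Any $\sigma$ with $\zeta_{\sigma} \in \mu_{n_1}(k_0)$ satisfies
\eqref{cond} with $d_0 \sim \xi/\sigma(\xi)$ and
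$g_i=\zeta_{\sigma}^{1-i}$. Here $d_0 \in \bF_{q^n}$, because
$d_0^{q^n-1}=\zeta_{\sigma}^{-n}=1$. For $\zeta_{\sigma}=1$, the
condition \eqref{cond} says that $d_0 \in k^{\times}$ and
$g_i=d_0u_{\sigma}$. As $W_K$ permutes the $n'$-th roots of $\varpi$
transitively, we obtain $\tilde{N}/N \simeq \mu_{n_1}(k_0)$. Finally, we
have $\nu(\tilde{N}) \subset U_K^1$ by Theorem \ref{thm:W}, since
$\delta \sim t$ on $\cB$. So any element of $\tilde{N}$ can be moved into
$\ker\nu$ by an element of $U_{\fI}^1$. Both isomorphisms follow.
\end{proof}

\section{Artin--Schreier variety}\label{sec:AS}
\begin{lem}\label{lem:sign}
The group $\fS_n$ acts on $\Hc^{n-1}(V,\Ql)$ by the sign character. In
particular, $\bfg$ acts by $(-1)^{n-1}$.
\end{lem}
\begin{proof}
It suffices to see that the quotient of $V$ by the transposition $(1,2)$
is $\bA^{n-1}$. Indeed, $\Hc^{n-1}(\bA^{n-1},\Ql)=0$, so this
transposition and all its conjugates then act by $-1$.

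Assume that $n \geq 3$. The transposition exchanges $y_1$ and $y_2$, and
fixes $z,y,y_3,\dots,y_{n-1}$. By \eqref{sumy}, the variety $V$ is given
by
\[
 \sum_{i<n} y_i=0, \qquad \sum_{i<j<n} y_i y_j=n'(z^{p^m}-z-y^{P+1}).
\]
These equations just prescribe $y_1+y_2$ and $y_1y_2$ as polynomials in
the $n-1$ fixed coordinates. Moreover $y_1 \neq y_2$ in $\cO(V)$, since
$p=3$ if $n=3$. So the quotient is $\bA^{n-1}$.

Assume that $n=2$, so that $x_0=x_1$. By \eqref{xn}, the transposition
adds $(x_2-x_1)/\alpha^{1/2} \sim \alpha^{1/2}\beta$ to $y$. It fixes
$Z$, and $\alpha^{1/2}\beta^2 \sim 1$. Hence it acts on $V$ by
$(z,y) \mapsto (z+1,y)$, with quotient $\bA^1$.
\end{proof}

For odd $p$, we define $\epsilon(p) \in \{1,\sqrt{-1}\}$ by
$\sum_{x \in \bF_p}\psi_0(x^2)=\epsilon(p)\sqrt{p}$. We put
\[
 \epsilon_n=\Bigl( -\epsilon(p)\Bigl( \frac{-2n'}{p} \Bigr) \Bigr)^n
 \ \text{ if } p \neq 2, \qquad
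 \epsilon_n=(-1)^{n(n-2)/8} \ \text{ if } p=2 .
\]
Let $\cL(F)$ be the Artin--Schreier sheaf attached to $\psi_0$ and a
polynomial $F$.

\begin{lem}\label{lem:quad}
The cohomology $\Hc^*(\bA^{n-2},\cL(-Q/n'))$ is a line in degree $n-2$.
The map $(y_i) \mapsto (-y_i)$ acts on it by $(-1)^n$, and the geometric
Frobenius over $\bF_p$ acts by $\epsilon_n p^{(n-2)/2}$.
\end{lem}
\begin{proof}
The polar form of $Q$ has determinant $n-1=-1$. Over $\kac$, the form is
therefore a sum of squares if $p \neq 2$, and of hyperbolic planes if
$p=2$. Now $\Hc^*(\bA^2,\cL(T_1T_2))$ is a line in degree $2$, and for
$p \neq 2$ the space $\Hc^*(\bA^1,\cL(T^2))$ is a line in degree $1$ on
which $T \mapsto -T$ acts by $-1$. The K\"unneth formula gives the first
two claims.

By the trace formula, the Frobenius eigenvalue is
$(-1)^n\sum_{\bF_p^{n-2}}\psi_0(-Q/n')$. If $p \neq 2$, we diagonalize,
and the sum is
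$(\frac{-1}{p})\bigl( (\frac{-2n'}{p})\epsilon(p)\sqrt{p} \bigr)^{n-2}$,
where $(\frac{-1}{p})=\epsilon(p)^2$. If $p=2$, a vector with $j$
non-zero entries contributes
$(-1)^{j(j+1)/2}=\mathrm{Re}\,\bigl( (1+\sqrt{-1})\sqrt{-1}^{\,j} \bigr)$.
So the sum is $\mathrm{Re}\,(1+\sqrt{-1})^{n-1}=\epsilon_n 2^{(n-2)/2}$.
\end{proof}

\section{Explicit LLC and LJLC}\label{sec:exp}
We put $\psi(x)=\psi_0(\Tr_{k/\bF_p}\bar{x})$ for $x \in \cO_K$. Let
$\Lambda$ and $\theta$ be the characters of $J_M$ and $J_D$ which are
trivial on $k^{\times}$ and satisfy
\begin{alignat*}{3}
 \Lambda(\varphi_M)&=(-1)^{n-1}, \quad &
 \Lambda(g)&=\psi\bigl( \tr((n'\varphi_M)^{-1}(g-1)) \bigr) \quad &
 &(g \in U_{\fI}^1),\\
 \theta(\varphi_D)&=1, &
 \theta(d)&=\psi\bigl( \Trd((n'\varphi_D)^{-1}(d-1)) \bigr) \quad &
 &(d \in U_D^1).
\end{alignat*}
Take $\gamma_0 \in K^{\mathrm{ac}}$ with
$\gamma_0^p-\gamma_0=\beta_0^{P+1}+\varepsilon_0$. For $\sigma \in W_E$,
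let $a=\sigma(\alpha_0)/\alpha_0$ as before, and put
\[
 b_0=a\sigma(\beta_0)-\beta_0, \qquad
 c_0=\sigma(\gamma_0)-\gamma_0+\sum_{0 \leq i<e}
 \bigl( b_0^P(\beta_0+b_0) \bigr)^{p^i}.
\]
Then $W_E$ acts on the coordinate ring of the curve $x^p-x=y^{P+1}$ by
the $\sigma$-semilinear maps
\begin{equation}\label{curve}
 x \mapsto x+\sum_{0 \leq i<e}(\bar{b}_0y)^{p^i}+\bar{c}_0, \qquad
 y \mapsto a(y+\bar{b}_0^P).
\end{equation}
Let $\tau$ be the resulting representation on the $\psi_0$-part
$\Hc^1(\bA^1,\cL(y^{P+1}))$ of the cohomology, twisted by the character
\begin{equation}\label{twist}
 \sigma \mapsto (a^{(P+1)/2})^n (\epsilon_n p^{-1/2})^{fn_{\sigma}} .
\end{equation}
For a character $\chi$ of $\bZ \times k^{\times}$, we put
\[
 \pi_{r,\chi}=\cInd_{J_M}^{\GL_n(K)}(\Lambda \otimes \chi\lambda), \quad
 \rho_{r,\chi}=\Ind_{J_D}^{D^{\times}}(\theta \otimes \chi\lambda), \quad
 \tau_{r,\chi}=\Ind_{W_E}^{W_K}(\tau \otimes \chi\lambda),
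\]
where $\chi\lambda=\chi \circ \lambda$. We write $\mathrm{LL}(\pi)$ and
$\mathrm{LJ}(\pi)$ for the representations of $W_K$ and $D^{\times}$
corresponding to a supercuspidal representation $\pi$. Both
correspondences commute with character twists and contragredients.

\begin{thm}\label{thm:exp}
\begin{enumerate}
\item {\rm (\cite[2.1, 2.2]{BH}, \cite[Proposition 1.3]{ITJL})} The map
$(r,\chi) \mapsto \pi_{r,\chi}$ is a bijection onto the set of
isomorphism classes of simple supercuspidal representations.
\item {\rm (\cite[Theorem 3.5]{ITJL}, \cite[main theorem]{ITsw})} For any
choice of $\varphi_E$, $\alpha_0$, $\beta_0$ and $\gamma_0$, we have
$\mathrm{LJ}(\pi_{r,\chi})=\rho_{r,\chi}$ and
$\mathrm{LL}(\pi_{r,\chi})=\tau_{r,\chi}$.
\end{enumerate}
\end{thm}

\begin{rem}
The normalization is the one in which these results are quoted in
\cite[\S 5]{ITwild}. Namely, the term $\varepsilon_0$, which twists
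$\tau$ by the unramified character $(-1)^{\varepsilon_0 f n_{\sigma}}$,
is placed in the equation of $\gamma_0$ rather than in
$\Lambda(\varphi_M)$. In \cite[2.2]{ITsw}, the action \eqref{curve} is
made linear by composing with a power of the absolute Frobenius, which
does not affect cohomology.
\end{rem}

Let $s \in k_0^{\times}$. Since $s^P=s$, we have
$(s\varphi_M)^n=(s\varphi_D)^n=(s\varphi_E)^{n'}=s^n\varpi$. So
$(s\varphi_M,s\varphi_D,s\varphi_E)$ is $G$-conjugate to the triple
attached to $s^nr$, by an element whose first component is diagonal. Let
$\Lambda_s$, $\theta_s$ and $\tau_s$ be defined as above from this new
triple. The groups $J_M$, $J_D$, $W_E$ do not change, and the three maps
$\lambda$ change by the same automorphism $(l,u) \mapsto (l,us^{-l})$.
Hence $N$ and $H_r'$ do not change either.

\section{Geometric realization}\label{sec:real}
We put
\[
 \cH=\Hc^{n-1}(\overline{\fX}_r,\Ql)\Bigl( \frac{n-1}{2} \Bigr), \qquad
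 \Pi_r=\cInd_{H_r}^G \cH .
\]
For $s \in k_0^{\times}$, let $\cH_s \subset \cH$ be the subspace on which
each translation $z \mapsto z+c$ with $c \in k_0$ acts by
$\psi_0(\Tr_{k_0/\bF_p}(c/s))$. Since $V/k_0=\bA^{n-1}$, we have
$\cH=\bigoplus_s \cH_s$.

\begin{prop}\label{prop:Hs}
We have $\cH_s \simeq \Lambda_s^{-1} \boxtimes \theta_s \boxtimes \tau_s$
as representations of $N$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:unip} and Lemma \ref{lem:sign}, the group
$U_{\fI}^1 \times U_D^1$ and the element $\bfg$ act on both sides by the
same scalars. It remains to identify the action of the $\bfg_{\sigma}$
with $\tau_s$.

First let $s=1$. Put $x=\sum_{0 \leq i<m} z^{p^i}$, so that
$x^p-x=y^{P+1}-Q/n'$. We apply \eqref{sharp} to the equation of $\gamma$
and to the definitions of $b$ and $c$. All the monomials involved are
$O(\eta^{-1})$, so the errors are $o(1)$. Hence we may choose
$\gamma_0=(\sum_{0 \leq i<m}\gamma^{p^i})^{\sharp}+o(1)$, and then
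$\bar{b}_0=\bar{b}$ and $\bar{c}_0=\sum_{0 \leq i<m}\bar{c}^{p^i}$. By
Proposition \ref{prop:Weil}, the element $\bfg_{\sigma}$ acts on $(x,y)$
by \eqref{curve}, and on the $y_i$ by the sign $a^{(P+1)/2}$. Therefore
the K\"unneth decomposition
\[
 \cH_1=\Hc^1(\bA^1,\cL(y^{P+1})) \otimes
 \Hc^{n-2}(\bA^{n-2},\cL(-Q/n'))\Bigl( \frac{n-1}{2} \Bigr)
\]
is equivariant. The second factor is the character \eqref{twist} by Lemma
\ref{lem:quad}. This proves the claim for $s=1$.

For $s \neq 1$, we have $\varepsilon_0=0$. Take $u \in \kac$ with
$u^{P+1}=s$, so that $u^{P^2}=u$. Replace
$(\varphi_E,\alpha,\beta,\gamma,\eta)$ by
$(s\varphi_E,u\alpha,\beta/u,\gamma/s,s\eta)$. This preserves
\eqref{abg}, the functions $x_i$ and $\eta Z$, and hence \eqref{hx}. It
replaces $(y,z)$ by $(y/u^P,z/s)$, and rescales the $y_i$. The proof of
Proposition \ref{prop:Weil} and the above argument apply in the new
coordinates, and give $\tau_s$ on $\cH_s$.
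\end{proof}

We say that $\pi$ is of type $r$ if
$\pi \simeq \pi_{r,\chi} \otimes (\omega \circ \det)$ for some $\chi$ and
some smooth character $\omega$ of $K^{\times}$.

\begin{lem}\label{lem:type}
An essentially simple supercuspidal representation has exactly one type.
For a smooth irreducible representation $\pi$ of $\GL_n(K)$, the
$J_M$-representation $(\Lambda^{-1} \otimes \pi)^H$ is the character
$\chi\lambda \otimes (\omega \circ \det)$ if
$\pi \simeq \pi_{r,\chi} \otimes (\omega \circ \det)$, and is zero if
$\pi$ is not of type $r$.
\end{lem}
\begin{proof}
Suppose that
$\pi_{r',\chi'} \simeq \pi_{r,\chi} \otimes (\omega \circ \det)$. This
irreducible representation contains the characters $1$ and
$\omega \circ \det$ of the normal subgroup $U=1+\varpi\fI$ of
$\fI^{\times}$. So they agree on $U \cap gUg^{-1}$ for some $g$, which we
may take to be monomial by the Bruhat decomposition. The intersection
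then contains $\diag(U_K^1,1,\dots,1)$. Hence $\omega$ is trivial on
$U_K^1$, and $\omega \circ \det|_{J_M}$ factors through $\lambda$. By
Theorem \ref{thm:exp} (1), we get $r'=r$ and
$\chi'\lambda=\chi\lambda \otimes (\omega \circ \det)$.

The group $J_M/H$ embeds in $\bZ \times k^{\times} \times K^{\times}$ by
$(\lambda,\det)$, and its smooth characters are the
$\phi=\chi\lambda \otimes (\omega \circ \det)$. As $J_M/K^{\times}$ is
compact, $(\Lambda^{-1} \otimes \pi)^H$ is a direct sum of such
characters. By Frobenius reciprocity, $\phi$ occurs once if $\pi$ is
isomorphic to the irreducible representation
$\cInd(\Lambda \otimes \phi)=\pi_{r,\chi} \otimes (\omega \circ \det)$,
and does not occur otherwise. By the first paragraph, at most one $\phi$
occurs.
\end{proof}

\begin{thm}\label{thm:real}
Up to isomorphism, $\Pi_r$ depends only on the coset
$r(k_0^{\times})^n$, that is, on $r^{(p^m-1)/n_1}$. For a smooth
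irreducible representation $\pi$ of $\GL_n(K)$, there is a
$D^{\times} \times W_K$-equivariant isomorphism
\[
 \Hom_{\GL_n(K)}(\Pi_r,\pi) \simeq
 \begin{cases}
 \mathrm{LJ}(\pi) \boxtimes \mathrm{LL}(\pi) &
 \text{if $\pi$ has a type in $r(k_0^{\times})^n$,}\\
 0 & \text{otherwise.}
 \end{cases}
\]
Consequently, for $\Pi=\bigoplus_{r \in k^{\times}/(k_0^{\times})^n}\Pi_r$,
the space $\Hom_{\GL_n(K)}(\Pi,\pi)$ is
$\mathrm{LJ}(\pi) \boxtimes \mathrm{LL}(\pi)$ if $\pi$ is essentially
simple supercuspidal, and is zero otherwise.
\end{thm}
\begin{proof}
The $\cH_s$ are the eigenspaces of $H$ for the distinct characters
$\Lambda_s^{-1}|_H$. Conjugation by a diagonal matrix with
$g_i/g_{i+1}=\zeta$ multiplies $\tr(\varphi_M^{-1}(g-1))$ by $\zeta$. By
Lemma \ref{lem:diag} and Proposition \ref{prop:stab}, the group
$H_r/H_r'$ therefore permutes the $\cH_s$ freely, and the orbits are the
cosets of $\mu_{n_1}(k_0)$. Proposition \ref{prop:Hs} now gives
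\[
 \Pi_r \simeq \bigoplus_{r' \in r(k_0^{\times})^n} \Sigma_{r'}, \qquad
 \text{where} \quad
 \Sigma_r=\cInd_{H_r'}^G(\Lambda^{-1} \boxtimes \theta \boxtimes \tau).
\]
The first claim follows.

We compute coinvariants. The group $H=H_r' \cap \GL_n(K)$ is compact, and
$H_r'/H=J_D \times W_E$ has finite index in $D^{\times} \times W_K$. So
integration over $\GL_n(K)$ gives
\[
 (\Sigma_r \otimes \pi)_{\GL_n(K)} \simeq
 \Ind_{J_D \times W_E}^{D^{\times} \times W_K}
 \bigl( (\Lambda^{-1} \otimes \pi)^H \otimes (\theta \boxtimes \tau) \bigr),
\]
where $(d,\sigma)$ acts through a lift $(g,d,\sigma) \in H_r'$. By Lemma
\ref{lem:type}, this vanishes unless $\pi$ is of type $r$. Let
$\pi=\pi_{r,\chi} \otimes (\omega \circ \det)$. By the definition of
$H_r'$, the lift acts on the line $(\Lambda^{-1} \otimes \pi)^H$ by
\[
 \chi\lambda(g)\,\omega(\det g)=\chi\lambda(d)\,\omega(\Nrd d) \cdot
 \chi\lambda(\sigma)\,\omega(\Art_K^{-1}(\sigma)).
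\]
Hence the coinvariants are
$\mathrm{LJ}(\pi) \boxtimes \mathrm{LL}(\pi)$ by Theorem \ref{thm:exp}.

Finally, $\Hom_{\GL_n(K)}(\Pi_r,\pi)$ is the dual of
$(\Pi_r \otimes \pi^{\vee})_{\GL_n(K)}$. Since
$\Lambda^{-1}=\Lambda_{-1}$, passing to the contragredient multiplies the
type by $(-1)^n \in (k_0^{\times})^n$. This proves the second claim, and
the last one follows from the uniqueness of the type.
\end{proof}

\end{document}
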